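\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\UU}{\mathcal U}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Ma}{\operatorname{M}}
\newcommand{\Bic}{\operatorname{Bic}}
\newcommand{\PCI}{\operatorname{PCI}}
\newcommand{\Hom}{\operatorname{Hom}}
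\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{On the index of the group generated by Bass and bicyclic units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ritter and Sehgal proved in 1991 that the Bass units and the bicyclic units generate a subgroup of finite index in $\UU(\Z G)$ when $G$ is nilpotent of odd order, and that this can fail for $2$-groups. We determine all finite $p$-groups for which the index is finite. This happens exactly when $G$ maps onto none of four small groups, or $G$ has a subgroup of index $2$ outside of which every coset of the Frattini subgroup contains an involution. We also determine all finite nilpotent groups whose bicyclic units generate a subgroup of finite index in the group of units of reduced norm one.

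The main step holds for arbitrary finite groups. It is an exact criterion for the bicyclic units to generate a subgroup of finite index in all components $\Ma_2(\Q)$ of $\Q G$ simultaneously. The other exceptional components of nilpotent groups are treated with hyperbolic reflection groups of infinite covolume.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

It has been known since the nineteenth century that the cyclotomic units have finite index in the unit group of a ring of cyclotomic integers. Bass and Milnor \cite{Bass} carried this over to the integral group ring $\Z G$ of a finite abelian group. The role of the cyclotomic units is there played by the \emph{Bass units}
\[
u_{k,m}(g)=(1+g+\dots+g^{k-1})^m+\frac{1-k^m}{|g|}\,\wt g ,
\]
where $g\in G$ has order $|g|$, the positive integers $k,m$ satisfy $k^m\equiv1 \bmod |g|$, and $\wt g$ is the sum of the elements of $\langle g\rangle$. For non-abelian groups Ritter and Sehgal added the \emph{bicyclic units}
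\[
b(g,h)=1+(1-h)g\wt h \qquad\text{and}\qquad b'(g,h)=1+\wt h g(1-h),\qquad g,h\in G .
\]
We write $\Bic(G)$ for the group generated by all bicyclic units, $\Bic_1(G)$ for the group generated by the $b(g,h)$ alone, and $\BB(G)$ for the group generated by the Bass and bicyclic units. Bicyclic units are unipotent, so they lie in the group $\SL_1(\Z G)$ of units which have reduced norm $1$ in every simple component of $\Q G$. A basic problem of the subject, see \cite{Sehgal,JdR} and \cite[Remark 6.1]{BMM}, is the following.

\begin{question}\label{q:main}
For which finite groups $G$ does $\BB(G)$ have finite index in $\UU(\Z G)$? For which does $\Bic(G)$ have finite index in $\SL_1(\Z G)$?
\end{question}

Ritter and Sehgal \cite{RS} showed that $\BB(G)$ has finite index for nilpotent groups of odd order, and they gave a $2$-group for which it does not. Jespers and Leal \cite{JL} obtained finite index for all groups without non-abelian fixed point free quotients and without certain $2\times2$ components in $\Q G$. In the current form of their theorem, see \cite[Section 2]{EKVG}, the $2\times 2$ components to be excluded are the algebras $\Ma_2(D)$ with $D$ equal to $\Q$, an imaginary quadratic field, or a totally definite quaternion algebra with center $\Q$. In this article we call these algebras \emph{exceptional}.

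In the presence of exceptional components, Question \ref{q:main} has been studied for particular groups. Among them are dihedral groups \cite[Theorem 23.1]{Sehgal}, groups of order $16$ \cite{JP}, \cite[Remark 6.1]{BMM}, and the groups $D_{12}$ and $D_8\times C_2$ \cite{Jes}. The general results go around the question by adding new generators, as in the work of Eisele, Kiefer and Van Gelder \cite{EKVG} and of Janssens, Jespers and Schnabel \cite{JJS}. Our purpose is to decide when no new generators are needed.

\subsection*{Groups of prime power order and nilpotent groups}
Let $M_{16}=\langle a,b\mid a^8=b^2=1,\ a^b=a^5\rangle$, and let $D_8\circ C_4$ and $D_8\circ Q_8$ be the central products of order $16$ and $32$. Our first result answers Question \ref{q:main} for all $p$-groups.

\begin{maintheorem}\label{th:pgroups}
Let $G$ be a finite $p$-group. Then $\BB(G)$ has finite index in $\UU(\Z G)$ if and only if one of the following holds:
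\begin{enumerate}
\item[(i)] $G$ maps onto none of $D_8$, $M_{16}$, $D_8\circ C_4$ and $D_8\circ Q_8$,
\item[(ii)] $p=2$ and $G$ has a subgroup $M$ of index $2$ such that every coset of the Frattini subgroup of $G$ outside $M$ contains an involution.
\end{enumerate}
\end{maintheorem}

For the second part of Question \ref{q:main} we obtain the answer for all nilpotent groups.

\begin{maintheorem}\label{th:nilpotent}
Let $G$ be a finite nilpotent group. The following are equivalent:
\begin{enumerate}
\item $\Bic(G)$ has finite index in $\SL_1(\Z G)$.
\item $\Bic_1(G)$ has finite index in $\SL_1(\Z G)$.
\item The Sylow $2$-subgroup of $G$ satisfies (i) or (ii) of Theorem \ref{th:pgroups}, and $G$ maps neither onto $D_8\times C_3$ nor onto $Q_8\times C_p$ for an odd prime $p$.
\end{enumerate}
These conditions imply that $\BB(G)$ has finite index in $\UU(\Z G)$. The converse holds whenever $G$ does not map onto $Q_8\times C_p$ for a prime $p\geq5$.
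\end{maintheorem}

We do not know whether the restriction in the last sentence is needed, see Section \ref{sec:remarks}.

\subsection*{Arbitrary finite groups}
Most of the work concerns the components $\Ma_2(\Q)$, and here nilpotency plays no role. Let $G^2$ be the subgroup generated by the squares in $G$, and consider two conditions.
\begin{enumerate}
\item[(D)] For every epimorphism $\pi:G\to D_8$ and every $g\in G$ such that $\pi(g)$ is a non-central involution, the coset $gG^2$ contains an involution.
\item[(S)] For every epimorphism $G\to S_3$, either some involution of $G$ maps to a transposition, or $[G:G^2]=2$ and some element of order $4$ maps to a transposition.
\end{enumerate}
Let $\EE$ be the set of primitive central idempotents $e$ of $\Q G$ with $\Q Ge\cong\Ma_2(\Q)$.

\begin{maintheorem}\label{th:M2Q}
Let $G$ be any finite group. The projection of $\Bic(G)$ to $\prod_{e\in\EE}\SL_1(\Z Ge)$ has finite index if and only if $G$ satisfies {\rm(D)} and {\rm(S)}. If one of these conditions fails, then $\BB(G)$ has infinite index in $\UU(\Z G)$.
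\end{maintheorem}

Conditions on the orders of preimages of elements of $D_8$ have appeared before. In \cite{JJS} such a condition gives, for some families of $2$-groups, finite index of the \emph{normal closure} of the bicyclic, trivial and central units. Janssens and Margolis \cite[Section 4]{JM} use one to study the unipotent units supported on a single component. They detect infinite index by killing powers of parabolic elements, which leaves an infinite triangle group. We apply this technique, with quadrilateral groups, to many components at once. The bicyclic units then act by point reflections on a Euclidean space which has a basis indexed by the cosets occurring in (D). A coset without involutions gives a missing direction. For the converse we show, using a commutator argument of Bridson, Howie, Miller and Short \cite{BHMS}, that there is no further obstruction.

Call a primitive central idempotent $e$ \emph{fixed point free} if no non-trivial element of $Ge$ fixes a non-zero vector of the simple $\Q Ge$-module. Bicyclic units project trivially to such a component, which leads to a third condition.
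\begin{enumerate}
\item[(F)] If $e$ is fixed point free, then $\Q Ge$ is a field or a totally definite quaternion algebra.
\end{enumerate}
We obtain the following extension of the theorem of Jespers and Leal. Its hypothesis holds in particular when all exceptional components of $\Q G$ are isomorphic to $\Ma_2(\Q)$.

\begin{maintheorem}\label{th:general}
Let $G$ be a finite group such that $Ge$ is nilpotent for every exceptional component $\Q Ge\not\cong\Ma_2(\Q)$. Then $\Bic(G)$ has finite index in $\SL_1(\Z G)$ if and only if $G$ satisfies {\rm(D)}, {\rm(S)} and {\rm(F)} and maps onto none of $M_{16}$, $D_8\circ C_4$, $D_8\circ Q_8$ and $D_8\times C_3$. If $G$ satisfies {\rm(F)}, this is also equivalent to $\BB(G)$ having finite index in $\UU(\Z G)$.
\end{maintheorem}

Section \ref{sec:reduction} deals with the non-exceptional components. Theorem \ref{th:M2Q} is proven in Section \ref{sec:M2Q}. In Section \ref{sec:five} we show that the index is infinite for five small groups, and in Section \ref{sec:classification} we deduce the other three theorems.

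\medskip
\noindent\underline{\it Conventions and Notations.}
Throughout, $G$ is a finite group and $\PCI(\Q G)$ is the set of primitive central idempotents of $\Q G$. For $h\in G$ we put $\wh h=\wt h/|h|$. The cyclic, dihedral and generalized quaternion groups of order $n$ are denoted $C_n$, $D_n$ and $Q_n$. An involution is an element of order exactly $2$. We write $E_{ij}$ for matrix units and $\omega$ for a primitive third root of unity. Recall that for a $2$-group $G^2$ is the Frattini subgroup.

\section{Reduction to the exceptional components}\label{sec:reduction}

\subsection{Background results on units}
For $e\in\PCI(\Q G)$ put $\Gamma_e=\SL_1(\Z Ge)$. We identify this group with the subgroup $1-e+\Gamma_e$ of $\UU(\Q G)$. The following standard facts can be found in \cite{JdR}. The groups $\UU(\Z G)$ and $\SL_1(\Z G)$ have finite index in $\prod_e\UU(\Z Ge)$ and $\prod_e\Gamma_e$, respectively. Each $\Gamma_e$ is finitely generated, and it is finite exactly when $\Q Ge$ is a field or a totally definite quaternion algebra. We need two deeper results.

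\begin{theorem}[Bass--Milnor, {\cite[Theorem 5]{Bass}}]\label{th:BassMilnor}
The Bass units generate a subgroup of finite index in $K_1(\Z G)$. Consequently, if $\Bic(G)$ has finite index in $\SL_1(\Z G)$, then $\BB(G)$ has finite index in $\UU(\Z G)$.
\end{theorem}

The second sentence follows from the first because the reduced norm factors through $K_1(\Z G)$.

\begin{theorem}[Bass, Vaserstein, Liehl, Venkataramana; see {\cite[Section 2]{EKVG}}]\label{th:elementary}
Let $\mathcal O$ be an order in a finite dimensional rational division algebra $D$, and let $t$ be a positive integer. If $n\geq2$ and $\Ma_n(D)$ is not exceptional, then the matrices $1+xE_{ij}$ with $i\neq j$ and $x\in t\mathcal O$ generate a subgroup of finite index in $\SL_n(\mathcal O)$.
\end{theorem}

We also record some elementary properties of our generators.

\begin{lemma}\label{lem:basic}
Let $g,h\in G$ and let $\ov G$ be a quotient of $G$.
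\begin{enumerate}
\item[a)] For every $x\in\Z G$ we have $1+(1-h)x\wt h\in\Bic_1(G)$ and $1+\wt hx(1-h)\in\Bic(G)$. Moreover $b(gh,h)=b(g,h)$ and $b'(hg,h)=b'(g,h)$, and $G$ normalizes $\Bic(G)$.
\item[b)] The map $\Z G\to\Z\ov G$ sends bicyclic units to powers of bicyclic units, and it sends $u_{k,m}(g)$ to $u_{k,m}(\ov g)$. If $|\ov g|$ divides $4$ or $6$, then $u_{k,m}(\ov g)\in\langle\ov g\rangle$.
\item[c)] If $e$ is fixed point free, then $\Bic(G)$ projects trivially to $\Gamma_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\wt h(1-h)=0$, the two expressions in a) define homomorphisms from the additive group of $\Z G$ to $\UU(\Z G)$. The rest of a) is clear. For b) note that $\wt h$ maps to $|h|/|\ov h|$ times the sum of the elements of $\langle \ov h\rangle$. The last statement of b) is Higman's theorem that the units of augmentation $1$ in these cyclic group rings are trivial. In c) we have $he=e$ or $\wt he=0$ for every $h$.
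\end{proof}

\subsection{Non-exceptional components}
The next lemma is essentially due to Ritter and Sehgal and to Jespers and Leal \cite{RS,JL}. We give the proof, since we need it for one component at a time.

\begin{lemma}\label{lem:nonexceptional}
Let $e\in\PCI(\Q G)$ be not fixed point free and assume that $\Q Ge$ is not exceptional. Then $\Bic(G)\cap\Gamma_e$ has finite index in $\Gamma_e$. If $G$ is nilpotent, the same holds for $\Bic_1(G)$.
\end{lemma}
\begin{proof}
Let $A=\Q Ge$ and let $\Delta$ be the group under consideration. Call a subspace of $A$ \emph{good} if for each of its finitely generated additive subgroups $X$ there is a positive integer $t$ with $1+tX\subseteq\Delta$. Let $h\in G$ and $f=\wh he$. Since $(1-h)\Z G\wt h$ spans $(1-\wh h)\Q G\wh h$, Lemma \ref{lem:basic} shows that $(e-f)Af$ is good. If $\Delta=\Bic(G)$, then so is $fA(e-f)$.

\textit{Claim:} $e$ is a sum of at least two non-zero orthogonal idempotents $f_a$ such that $f_aAf_b$ is good for all $a\neq b$.

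For $\Delta=\Bic(G)$ choose $h$ with $f\neq0,e$ and take $f$ and $e-f$. Now let $G$ be nilpotent and $\Delta=\Bic_1(G)$. The center of $Ge$ is cyclic. Some Sylow $p$-subgroup $P$ of $Ge$ has more than one subgroup of order $p$, as otherwise all elements of prime order would be central and $e$ would be fixed point free. By \cite[III, \S7]{Huppert}, $P$ has a normal subgroup $C_p\times C_p$ or is dihedral or semidihedral. In each case there are $y,z\in P$ of order $p$ such that $z$ is central and $y$ is conjugate to $yz$. As $z$ is a primitive $p$-th root of unity in the center of $A$, the elements $f_a=\frac1p\sum_{i=0}^{p-1}(yz^a)^i$, $0\leq a<p$, are orthogonal idempotents with sum $e$. They are conjugate, hence non-zero. Each is of the form $\wh he$, and $f_aAf_b\subseteq(e-f_b)Af_b$. This proves the claim.

Write $A=\Ma_n(D)$ in such a way that each $f_a$ is a sum of diagonal matrix units. This divides $\{1,\dots,n\}$ into at least two blocks. Fix an order $\mathcal O$ in $D$. By the claim there is $t$ such that $1+t\mathcal OE_{ij}\subseteq\Delta$ when $i$ and $j$ lie in different blocks. Taking commutators gives $1+t^2\mathcal OE_{ij}\subseteq\Delta$ for all $i\neq j$, and Theorem \ref{th:elementary} applies.
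\end{proof}

\subsection{Subgroups of direct products}
The commutator argument in the following lemma is taken from \cite[Section 3]{BHMS}. We write $p_i$ for the projections of a direct product.

\begin{lemma}\label{lem:product}
Let $\Gamma_1,\dots,\Gamma_n$ be finitely generated groups, $L_i\leq\Gamma_i$ subgroups of finite index and $\Delta\leq\prod_i\Gamma_i$. Assume that
\begin{enumerate}
\item[(i)] $L_i\leq p_i(\Delta)$ for all $i$, and $L_i\leq p_i(\Delta\cap\ker p_j)$ for all $i\neq j$,
\item[(ii)] the image of $\Delta\cap\prod_iL_i$ spans $\bigoplus_iH_1(L_i,\Q)$.
\end{enumerate}
Then $\Delta$ has finite index in $\prod_i\Gamma_i$.
\end{lemma}
\begin{proof}
We may assume $n\geq2$. Given $x_2,\dots,x_n\in L_1$, choose $y_j\in\Delta$ with $p_1(y_j)=x_j$ and $p_j(y_j)=1$. The iterated commutator $[y_2,\dots,y_n]$ equals $([x_2,\dots,x_n],1,\dots,1)$. The same works for the other factors, so $\Delta$ contains the term $\gamma_{n-1}(L)$ of the lower central series of $L=\prod_iL_i$. A subgroup of a finitely generated nilpotent group has finite index as soon as its image in the abelianization has. Applying this to $L/\gamma_{n-1}(L)$ and using (ii) finishes the proof.
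\end{proof}

\section{The components \texorpdfstring{$\Ma_2(\Q)$}{M2(Q)}}\label{sec:M2Q}

In this section $G$ is an arbitrary finite group. Theorem \ref{th:M2Q} is the combination of Propositions \ref{prop:necessary} and \ref{prop:sufficient}.

\subsection{Bicyclic units and ideal polygons}
Let $R_\varphi\in\SL_2(\R)$ be the rotation through the angle $\varphi$, and fix $q\in\{4,6\}$. For $j\in\Z/q\Z$ and $t\in\R$ put
\[
r_j=R_{j\pi/q}\begin{pmatrix}-1&0\\0&1\end{pmatrix}R_{j\pi/q}^{-1},\qquad
P_j^{\,t}=R_{j\pi/q}\begin{pmatrix}1&4t\cot(\pi/q)\\0&1\end{pmatrix}R_{j\pi/q}^{-1}.
\]
The $r_j$ are the reflections of a dihedral group $D_{2q}\leq\operatorname{O}(2)$, and $-r_j=r_{j+q/2}$.

The fixed points $\cot(j\pi/q)$ of the parabolic elements $P_j=P_j^1$ are the vertices of a regular ideal $q$-gon in the upper half plane. Let $s_j$ be the reflection in the side joining the vertices $j$ and $j+1$. Then $P_j$ acts as $s_js_{j-1}$. For $j=0$ this holds because the two sides lie on the lines $\operatorname{Re}z=\pm\cot(\pi/q)$, and the general case follows by rotating. So the $P_j$ generate the orientation preserving subgroup of the reflection group of the polygon. This is a lattice $\Pi_q$ in $\PSL_2(\R)$, with presentation
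\begin{equation}\label{eq:presentation}
\Pi_q=\langle P_0,\dots,P_{q-1}\mid P_{q-1}\cdots P_1P_0=1\rangle .
\end{equation}

\begin{lemma}\label{lem:formula}
Let $\rho:G\to D_{2q}$ be a homomorphism, extended linearly to $\Z G$, and let $g,h\in G$. If $\rho(h)$ is a rotation or commutes with $\rho(g)$, then $\rho$ maps $b(g,h)$ and $b'(g,h)$ to $1$. If $\rho(h)=r_j$ and $\rho(g)=R_\varphi$, then
\[
\rho(b(g,h))=P_j^{\,t},\qquad \rho(b'(g,h))=P_{j+q/2}^{\,t},\qquad
t=-\operatorname{sign}(\sin\varphi)\cdot\begin{cases}|h|/2,&q=4,\\ |h|/4,&q=6.\end{cases}
\]
\end{lemma}
\begin{proof}
If $\rho(h)$ is a rotation, then $\rho(1-h)=0$ or $\rho(\wt h)=0$. The commuting case follows from $(1-h)\wt h=0$. For the formula we may assume $j=0$. Then $\rho(1-h)=2E_{11}$ and $\rho(\wt h)=|h|E_{22}$, so the two units map to $1-2|h|\sin(\varphi)E_{12}$ and $1+2|h|\sin(\varphi)E_{21}$. The second matrix is the conjugate of the first by $R_{\pi/2}$. Finally, a non-zero $|\sin\varphi|$ equals $1$ for $q=4$ and $\sqrt3/2$ for $q=6$.
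\end{proof}

By Lemma \ref{lem:basic} a), when $\rho(h)$ is a reflection we can always arrange that $\rho(g)$ is a rotation. So the lemma describes the images of all bicyclic units.

Let $e\in\EE$. A non-abelian finite subgroup of $\GL_2(\Q)$ is dihedral of order $6$, $8$ or $12$. Hence the representation belonging to $e$ is equivalent over $\R$ to a representation $\rho_e$ with $\pm\rho_e(G)=D_{2q}$, where $q=q(e)\in\{4,6\}$. If $q(e)=4$, then $\rho_e(G)=D_8$. Let $\ov\Gamma_e$ be the image of $\Gamma_e$ in $\PSL_2(\R)$. It is discrete, and it contains $\Pi_{q(e)}$ by Lemma \ref{lem:formula} applied to the group $\rho_e(G)$. So $\Pi_{q(e)}$ has finite index in $\ov\Gamma_e$. Since $\Gamma_e\to\ov\Gamma_e$ has finite kernel, we may work with the groups $\ov\Gamma_e$.

Call $e,e'\in\EE$ \emph{twists} of each other if $\rho_{e'}$ is equivalent to $\lambda\rho_e$ for some $\lambda\in\Hom(G,\{\pm1\})$. We choose the representations in each twist class so that in this situation $\rho_{e'}=\lambda\rho_e$ for a suitable $\lambda$. Put $K_e=\rho_e^{-1}(\{\pm1\})$. Then $G/K_e$ is $C_2\times C_2$ for $q(e)=4$ and $S_3$ for $q(e)=6$. For $q(e)=4$ let $X_e$ be the coset of $K_e$ formed by the $g$ for which $\rho_e(g)$ has order $4$.

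\begin{lemma}\label{lem:twists}
Let $e,e'\in\EE$ and $\lambda\in\Hom(G,\{\pm1\})$.
\begin{enumerate}
\item[a)] $\lambda\rho_e$ is equivalent to $\rho_e$ if and only if $\lambda$ is trivial on $K_e$.
\item[b)] If $q(e)=q(e')=6$ and $K_e=K_{e'}$, or if $q(e)=q(e')=4$ and $X_e=X_{e'}$, then $e'$ is a twist of $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The character of $\rho_e$ has values $\pm2$ on $K_e$, and it vanishes wherever a linear character of $G/K_e$ takes the value $-1$. This gives a). In b) the two induced epimorphisms $G\to D_{2q}/\{\pm1\}$ differ by an automorphism. For $q=6$ it is inner. For $q=4$ it fixes the image of $R_{\pi/2}$, so it is trivial or induced by conjugation with $R_{\pi/4}$. After a conjugation we thus have $\rho_{e'}(g)=\pm\rho_e(g)$ for all $g$, and the sign is a homomorphism.
\end{proof}

\subsection{An action on Euclidean space}
By \eqref{eq:presentation} there is a homomorphism $\Phi$ from $\Pi_4$ to the isometry group of $\CC$ which sends $P_j$ to the point reflection $z\mapsto2i^j-z$. Its image is the plane crystallographic group generated by the half-turns about the vertices of a square. This group has the well-known presentation obtained from \eqref{eq:presentation} by adding the relations $P_j^2=1$. Hence
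\begin{equation}\label{eq:kernel}
\ker\Phi\ \text{ is generated by the conjugates of } P_0^2,\dots,P_3^2 \text{ in }\Pi_4 .
\end{equation}

Let $c\subseteq\EE$ be a twist class with $q=4$ and fix one representation $\rho$ in it. By Lemma \ref{lem:formula} the group $\Bic(G)$ maps into $\prod_{e\in c}\Pi_4$. Applying $\Phi$ in each coordinate we obtain an action of $\Bic(G)$ on $V_c=\CC^c$. Call a coset of $G^2$ a \emph{reflection coset} if $\rho$ maps its elements to reflections.

\begin{lemma}\label{lem:euclidean}
The space $V_c$ has an $\R$-basis $(v_C)$, indexed by the reflection cosets, with the following properties.
\begin{enumerate}
\item[a)] Each bicyclic unit acts on $V_c$ trivially or as the point reflection about $v_C$ or $-v_C$, for a reflection coset $C$ which contains an involution.
\item[b)] If $C$ contains an involution, then both of these point reflections are induced by units $b(g,h)$.
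\end{enumerate}
\end{lemma}
\begin{proof}
Choose an elementary abelian $2$-group $E$ and a homomorphism $\kappa:G\to E$ such that $(\rho,\kappa)$ induces an isomorphism $G/G^2\cong D_8/\{\pm1\}\times E$. View the characters $\lambda$ of $E$ as characters of $G$. By Lemma \ref{lem:twists} a) the representations $\lambda\rho$ run exactly once through $c$, and we take them as our chosen representatives.

For $h\in G$ with $\rho(h)=r_j$ put $v(h)=(\lambda(h)i^j)_\lambda\in V_c$. Reflection cosets $C=hG^2$ correspond bijectively to pairs $(j\bmod2,\kappa(h))$. So $v(h)$ depends, up to sign, only on $C$, and we let $v_C$ be one of the two values. The character table of $E$ is a real invertible matrix, so the $v_C$ form an $\R$-basis.

If $\rho(h)$ is a rotation, then $b(g,h)$ and $b'(g,h)$ act trivially. So let $\rho(h)=r_j$ and let $\rho(g)$ be a rotation. Then $(\lambda\rho)(h)$ is $r_j$ or $r_{j+2}$, according as $\lambda(h)$ is $1$ or $-1$. By Lemma \ref{lem:formula}, $\lambda\rho$ accordingly maps $b(g,h)$ to $P_j^{\pm t}$ or $P_{j+2}^{\pm t}$, where $t\in\{0,|h|/2\}$ does not depend on $\lambda$. Thus $b(g,h)$ acts trivially if $t$ is even, and as the point reflection about $v(h)$ if $t$ is odd. In the latter case $h^t$ is an involution in $hG^2$. For $b'(g,h)$ the center is $-v(h)$ instead. This proves a).

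For b) let $h\in C$ be an involution and choose $g$ with $\rho(g)=R_{\pi/2}$. Then $v(h^g)=-v(h)$, so $b(g,h)$ and $b(g,h^g)$ are as required.
\end{proof}

\subsection{Necessity of the conditions}

\begin{proposition}\label{prop:necessary}
If $G$ violates {\rm(D)} or {\rm(S)}, then the projection of $\Bic(G)$ to $\prod_{e\in\EE}\Gamma_e$ has infinite index, and $\BB(G)$ has infinite index in $\UU(\Z G)$.
\end{proposition}
\begin{proof}
Suppose that (D) fails for $\rho:G\to D_8$, and let $c$ be the twist class of $\rho$. Some reflection coset contains no involution. So the vectors $v_C$ for which $C$ does contain an involution span a proper subspace of $V_c$. By Lemma \ref{lem:euclidean} this subspace is invariant under $\Bic(G)$. On the other hand, a subgroup of finite index in $\prod_{e\in c}\Pi_4$ induces translations which span $V_c$. Hence the image of $\Bic(G)$ in $\prod_{e\in c}\ov\Gamma_e$ has infinite index.

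Suppose next that (S) fails for $\rho:G\to S_3\leq D_{12}$. If $\rho(h)$ is a reflection, then so is the image of every odd power of $h$. As no involution maps to a reflection, $4$ divides $|h|$. By Lemma \ref{lem:formula}, $\rho$ and all its twists map $\Bic(G)$ into $\Pi_6$. A product of three point reflections is a point reflection. So by \eqref{eq:presentation} there is a homomorphism $\Psi$ on $\Pi_6$ sending $P_j$ to the map $z\mapsto2\omega^j-z$ of $\CC$. Its image is infinite.

If no element of order $4$ maps to a reflection, then $8$ divides $|h|$ for all $h$ as above. All exponents in Lemma \ref{lem:formula} are then even, so the image of $\Bic(G)$ lies in $\ker\Psi$, which has infinite index. Otherwise $[G:G^2]>2$, and by Lemma \ref{lem:twists} a) there is a twist $\lambda\rho$ not equivalent to $\rho$. The pair $(\rho,\lambda\rho)$ maps each bicyclic unit to some $(P_j^{\,t},P_{j'}^{\pm t})$ with $t\in\Z$ and $j'\equiv j\bmod3$. So the image of $\Bic(G)$ lies in
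\[
\{(x,y)\in\Pi_6\times\Pi_6\mid\Psi(x)=\Psi(y)\},
\]
which has infinite index in $\Pi_6\times\Pi_6$.

In each case the representations used factor through a common quotient of $G$ of exponent $4$ or $6$. By Lemma \ref{lem:basic}, in the product of these components the Bass units map into the image of $G$, a finite group normalizing the image of $\Bic(G)$. So the image of $\BB(G)$ has infinite index as well.
\end{proof}

\subsection{Sufficiency of the conditions}

\begin{proposition}\label{prop:sufficient}
If $G$ satisfies {\rm(D)} and {\rm(S)}, then the projection of $\Bic(G)$ to $\prod_{e\in\EE}\Gamma_e$ has finite index. If moreover $G$ does not map onto $S_3$, the same holds for $\Bic_1(G)$.
\end{proposition}
\begin{proof}
Let $\Delta$ be the image in $\prod_{e\in\EE}\ov\Gamma_e$ of the group in question. The units $b'(g,h)$ will only be used when some $q(e)$ equals $6$, so both statements are proven together. We verify the hypotheses of Lemma \ref{lem:product} for the following subgroups. If $q(e)=6$, let $L_e=\Pi_6$. If $q(e)=4$, let $L_e$ be the normal closure in $\Pi_4$ of all $P_j^2$ and $P_jP_{j+2}$. In the latter case $\Pi_4/L_e\cong C_2\times C_2$ by \eqref{eq:presentation}, $L_e$ contains $\ker\Phi$ by \eqref{eq:kernel}, and $\Phi(L_e)$ is a lattice of translations of $\CC$.

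Cosets of $G^2$ are closed under conjugation, and $r_j$ is conjugate to $-r_j$ in $D_8$. So (D) gives:
\begin{equation}\label{eq:lift}
\text{if $q(e)=4$ and $\rho_e(g)=r_j$, then $gG^2$ contains an involution $h$ with $\rho_e(h)=r_j$.}
\end{equation}
If $q(e)=6$, we apply (S) to $G\to G/K_e$ and fix an element $h_e$ of order $2$ or $4$ such that $\rho_e(h_e)$ is a reflection. If $[G:G^2]>2$, we take $h_e$ of order $2$. The conjugates of $h_e$ map onto all $r_j$ with $j$ of one parity, and passing from $b$ to $b'$ in Lemma \ref{lem:formula} changes this parity. In this way all six indices $j$ are reached.

\smallskip
\textit{Claim 1:} $p_e(\Delta)$ contains $\Pi_{q(e)}$, and $\Delta\cap\ov\Gamma_e$ contains a positive power of every $\Pi_{q(e)}$-conjugate of every $P_j$.

By the above and Lemma \ref{lem:formula}, for each $j$ there is a bicyclic unit $1+x$ which $\rho_e$ maps to $P_j^{\pm1}$ or $P_j^{\pm1/2}$. This gives the first statement. Let $t$ be a positive even integer with $te\in\Z G$. By Lemma \ref{lem:basic} a), $1+tex$ is a product of bicyclic units of the same type and their inverses. Its image is a non-zero power of $P_j$ in the coordinate $e$ and is trivial elsewhere. It remains to note that $p_e(\Delta)$ normalizes $\Delta\cap\ov\Gamma_e$.

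\smallskip
For the next two claims let $e'\neq e$ and put $N=p_e(\Delta\cap\ker p_{e'})$. By Claim 1 this group is normalized by $\Pi_{q(e)}$.

\smallskip
\textit{Claim 2:} If $q(e)=6$, then $L_e\leq N$.

Let $h$ run through the conjugates of $h_e$. Assume first $K_{e'}\not\leq K_e$. Then the image of $K_{e'}$ in $G/K_e\cong S_3$ is a non-trivial normal subgroup, so some $g\in K_{e'}$ has order $3$ modulo $K_e$. The units $b(g,h)$ and $b'(g,h)$ are trivial under $\rho_{e'}$, and their images under $\rho_e$ generate a group containing $\Pi_6$.

Now assume $K_{e'}\leq K_e$. Comparing indices gives $q(e')=6$ and $K_{e'}=K_e$. By Lemma \ref{lem:twists}, $\rho_{e'}=\lambda\rho_e$ with $\lambda(k)=-1$ for some $k\in K_e$. Since $\lambda$ and $\det\rho_e$ are distinct and non-trivial, $[G:G^2]>2$, and so $|h|=2$. Write $\rho_e(k)=s\in\{\pm1\}$, choose $g$ of order $3$ modulo $K_e$, and put $x=g(1+sk)\in\Z G$. Then $\rho_e(x)=2\rho_e(g)$ and $\rho_{e'}(x)=0$. So the units $1+(1-h)x\wt h$ and $1+\wt hx(1-h)$ show that $P_j\in N$ for all $j$.

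\smallskip
\textit{Claim 3:} If $q(e)=4$, then $L_e\leq N$. If moreover $e'$ is not a twist of $e$, then $P_j\in N$ for all $j$.

Assume first that $\rho_{e'}=\lambda\rho_e$. By Lemma \ref{lem:twists} a) the map $(\rho_e,\lambda):G\to D_8\times\{\pm1\}$ is onto. Choose $g$ with $\rho_e(g)=R_{-\pi/2}$ and, by \eqref{eq:lift}, an involution $h$ with $\rho_e(h)=r_j$. Both $\lambda(g)$ and $\lambda(h)$ can be prescribed. The images of $b(g,h)$ in $\ov\Gamma_e\times\ov\Gamma_{e'}$ for these choices are
\[
(P_j,P_j),\quad(P_j,P_j^{-1}),\quad(P_j,P_{j+2}),\quad(P_j,P_{j+2}^{-1}).
\]
The product of the first two shows $P_j^2\in N$. Multiplying $(P_j,P_{j+2})$ by $(P_{j+2},P_{j+2}^{-1})$ shows $P_jP_{j+2}\in N$. Hence $L_e\leq N$.

Now let $e'$ not be a twist of $e$, and let $h$ be an involution with $\rho_e(h)=r_j$. By Lemma \ref{lem:formula} it suffices to find $g\in X_e$ such that $\rho_{e'}(g)$ commutes with $\rho_{e'}(h)$. If $q(e')=6$, take a Sylow $2$-subgroup of $G$ containing $h$. It maps onto $D_8$ under $\rho_e$ and has abelian image under $\rho_{e'}$, so it contains such a $g$. If $q(e')=4$, then $X_e$ and $X_{e'}$ have the same size and are different by Lemma \ref{lem:twists} b). Take $g\in X_e\setminus X_{e'}$. All elements of $gG^2$ have an image of order $4$ under $\rho_e$, so $gG^2$ contains no involution. By (D), $\rho_{e'}(g)$ is not a reflection. Hence $\rho_{e'}(g)=\pm1$, and the claim follows.

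\smallskip
\textit{Claim 4:} The image of $\Delta_0=\Delta\cap\prod_eL_e$ spans $\bigoplus_eH_1(L_e,\Q)$.

By Claim 1 the span contains $H_1(L_e,\Q)$ if $q(e)=6$. By Claim 1 and \eqref{eq:kernel} it contains the kernel of $H_1(L_e,\Q)\to\Phi(L_e)\otimes\Q$ if $q(e)=4$. Let $V=\bigoplus_cV_c$, where $c$ runs through the twist classes with $q=4$. The group $\Delta_0$ acts on $V$ by translations from the lattice $\bigoplus_{q(e)=4}\Phi(L_e)$, and it remains to show that their $\R$-span $T$ equals $V$.

By Lemma \ref{lem:euclidean} a), the linear part of the action of $\Delta$ on $V_c$ is multiplication by a character $\sigma_c:\Delta\to\{\pm1\}$. By the second part of Claim 3, for $c\neq c'$ there is $\delta\in\Delta$ with $\sigma_c(\delta)=-1$ and $\sigma_{c'}(\delta)=1$. So the $\sigma_c$ are pairwise different. The group $\Delta_0$ has finite index in $\Delta$ and lies in the normal subgroup $\bigcap_c\ker\sigma_c$. Hence $T$ is also the span of the translations induced by this normal subgroup, and therefore $T$ is invariant under the linear parts. It follows that $T$ is the direct sum of its projections to the $V_c$.

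By (D) and Lemma \ref{lem:euclidean} b), for each reflection coset $C$ some element of $\Delta$ acts on $V_c$ as the translation by $4v_C$. A positive power of this element lies in $\Delta_0$. So $T$ projects onto every $V_c$, and $T=V$.

\smallskip
Claims 1 to 3 give hypothesis (i) of Lemma \ref{lem:product} and Claim 4 gives hypothesis (ii).
\end{proof}

\section{Five groups with infinite index}\label{sec:five}

This section is devoted to the following result.

\begin{theorem}\label{th:five}
If $G$ maps onto one of $M_{16}$, $D_8\circ C_4$, $D_8\circ Q_8$, $D_8\times C_3$ and $Q_8\times C_3$, then $\BB(G)$ has infinite index in $\UU(\Z G)$ and $\Bic(G)$ has infinite index in $\SL_1(\Z G)$.
\end{theorem}

For $M_{16}$ this is known \cite[Remark 6.1]{BMM}, and the unit groups for groups of order $16$ were studied in \cite{JP}. Our argument treats the five groups in the same way.

\subsection{Background on hyperbolic reflection groups}
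Let $S$ be the unit sphere in $\R^N$, with standard basis $u_1,\dots,u_N$. We regard $S$ as the boundary of the Klein model of hyperbolic $N$-space, and identify hyperbolic isometries with M\"obius transformations of $S$. On $\R\times\R^N$ we use the product
\[
(c;a)\cdot(c';a')=\langle a,a'\rangle-cc'.
\]
For a vector $(c;a)$ of norm $1$ let $s(c;a)$ be the reflection in the hyperplane $\langle a,y\rangle=c$.

\begin{lemma}\label{lem:coxeter}
Let $(c_k;a_k)$ be finitely many vectors of norm $1$ whose pairwise products lie in $\{0,-1/\sqrt2\}\cup(-\infty,-1]$. Assume that some $y\in S$ satisfies $\langle a_k,y\rangle<c_k$ for all $k$. Then the reflections $s(c_k;a_k)$ generate a discrete group of infinite covolume.
\end{lemma}
\begin{proof}
The polyhedron defined by the inequalities $\langle a_k,\cdot\rangle\leq c_k$ contains all points of the open ball near $y$, so it has infinite volume. Any two of its bounding hyperplanes are disjoint or form a dihedral angle $\pi/2$ or $\pi/4$. The reflections in the sides of such a Coxeter polyhedron generate a discrete group which has the polyhedron as a fundamental domain \cite[Chapter I]{Vinberg}.
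\end{proof}

For $v\in S$ consider the stereographic coordinate $z=(y-\langle y,v\rangle v)/(1-\langle y,v\rangle)\in v^\perp$ on $S\setminus\{v\}$. For $w\in v^\perp$ and $\alpha>0$ let $T(v,w)$ and $H(v,\alpha)$ be the M\"obius transformations $z\mapsto z+w$ and $z\mapsto\alpha z$. For an orthogonal map $A$ we have $AT(v,w)A^{-1}=T(Av,Aw)$ and $AH(v,\alpha)A^{-1}=H(Av,\alpha)$. Let $w\perp v$ be a unit vector. In terms of $y$, the equations $\langle w,z\rangle=t$ and $|z|=\exp(t)$ read $\langle tv+w,y\rangle=t$ and $\langle v,y\rangle=\tanh t$. Therefore
\begin{equation}\label{eq:products}
T(v,2tw)=s(t;tv+w)\,s(0;w),\qquad H(v,\exp(2t))=s(\sinh t;(\cosh t)v)\,s(0;v).
\end{equation}

Let $\KK$ be $\CC$ or the real quaternions, and $N=1+\dim_\R\KK$. Identify the standard basis $1,i,\dots$ of $\KK$ with $u_2,u_3,\dots$. Stereographic projection from $u_1$ identifies $S$ with the projective line $\KK\cup\{\infty\}$. So $\GL_2(\KK)$ acts on $S$ by $z\mapsto(az+b)(cz+d)^{-1}$. Unitary matrices act as orthogonal maps, and $1+wE_{12}$ acts as $T(u_1,w)$.

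\subsection{The action of the units}
Put $\sigma=\sm100{-1}$, $\tau=\sm0110$ and $a=\sm0i10$. Identifying elements of $\KK$ with scalar matrices, we realize the five groups by unitary matrices:
\begin{equation}\label{eq:five}
\begin{gathered}
D_8\circ C_4=\langle\sigma,\tau,i\rangle,\qquad D_8\circ Q_8=\langle\sigma,\tau,i,j\rangle,\qquad M_{16}=\langle\sigma,a\rangle,\\
D_8\times C_3=\langle\sigma,\tau,\omega\rangle,\qquad Q_8\times C_3=\langle i\sigma,i\tau,\omega\rangle .
\end{gathered}
\end{equation}
Here $N=5$ for $D_8\circ Q_8$, and $N=3$ otherwise. Their non-central involutions are as follows:
\begin{equation}\label{eq:involutions}
\begin{gathered}
\pm\sigma\text{ and }\sm0x{x^{-1}}0,\ x\in\mu,\ \text{ in }D_8\circ\mu\text{ for }\mu\in\{C_4,Q_8\},\\
\pm\sigma,\pm\tau\text{ in }D_8\times C_3,\qquad\pm\sigma\text{ in }M_{16},\qquad\text{none in }Q_8\times C_3 .
\end{gathered}
\end{equation}

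\begin{lemma}\label{lem:action}
Let $G$ be one of the groups \eqref{eq:five}. Each bicyclic unit, and each Bass unit $u_{k,m}(g)$ with $|g|\in\{8,12\}$, acts on $S$ as a power of one of the following transformations:
\begin{enumerate}
\item[a)] for $D_8\circ C_4$ and $D_8\circ Q_8$: $T(\pm u_i,4u_j)$ with $i\neq j$;
\item[b)] for $D_8\times C_3$: $T(\pm u_i,w)$ with $\{i,j\}=\{1,2\}$ and $w\in2\Z u_j+2\sqrt3\,\Z u_3$, and $H(u_3,(2+\sqrt3)^4)$;
\item[c)] for $Q_8\times C_3$: $H(u_i,(2+\sqrt3)^4)$ with $i=1,2,3$;
\item[d)] for $M_{16}$: $T(\pm u_1,4u_j)$ with $j=2,3$, and $H((u_2\pm u_3)/\sqrt2,(1+\sqrt2)^4)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start with the bicyclic units. These act trivially unless $h\neq1$ and $h$ fixes a non-zero vector. All squares in $G$ are central, so such an $h$ is a non-central involution. As matrices we then have $b'(g,h)=b(g,-h)$, so it suffices to consider $b(g,h)$. For $h=-\sigma$ this is the matrix $1+4g_{12}E_{12}$, which acts as $T(u_1,4g_{12})$. The other involutions are obtained from $-\sigma$ by conjugation with unitary matrices normalizing $G$, as we now explain. Put $\theta=(\sigma+\tau)/\sqrt2$. Conjugation by $\theta$ interchanges $\sigma$ and $\tau$.

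For $G=D_8\circ\mu$ we have $g_{12}\in\mu\cup\{0\}=\{0,\pm u_2,\dots,\pm u_N\}$. The matrices $\tau$, $\theta$ and $\diag(x,1)$, $x\in\mu$, normalize $G$ and generate a group which is transitive on the non-central involutions. This group permutes the eigenlines of these involutions, which are the points $\pm u_1,\dots,\pm u_N$. So it acts by signed permutations, giving a).

For $D_8\times C_3$ we have $4g_{12}\in\{0,\pm4,\pm2\pm2\sqrt3\,i\}$. We conjugate by $\langle\tau,\theta\rangle$, where $\tau$ and $\theta$ send $(u_1,u_2,u_3)$ to $(-u_1,u_2,-u_3)$ and $(u_2,u_1,-u_3)$, respectively. For $M_{16}$ we have $g_{12}\in\{0,\pm1,\pm i\}$, and we conjugate by $a$, which sends $(u_1,u_2,u_3)$ to $(-u_1,u_3,u_2)$. This gives the translations in b) and d).

Now let $g$ have order $n\in\{8,12\}$. This occurs only in the cases b), c) and d). The eigenvalues of $g$ are two primitive $n$-th roots of unity $\pm\xi$, with $\xi=\exp(2i\phi)$ say. Its eigenlines are $\pm v$, where $v=u_3$ in b), $v\in\{u_1,u_2,u_3\}$ in c), and $v=(u_2\pm u_3)/\sqrt2$ in d). Since $k$ is odd, the quotient of the two eigenvalues of $u_{k,m}(g)$ is
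\[
\left(\frac{1-\xi^k}{1-\xi}\cdot\frac{1+\xi}{1+\xi^k}\right)^m=\left(\frac{\tan k\phi}{\tan\phi}\right)^m .
\]
Both tangents are of the form $\pm\varepsilon^{\pm1}$, where $\varepsilon=1+\sqrt2$ for $n=8$ and $\varepsilon=2+\sqrt3$ for $n=12$. As $(\Z/n\Z)^\times$ has exponent $2$, either $k\equiv1\bmod n$ or $m$ is even. In both cases the quotient is a power of $\varepsilon^4$. So $u_{k,m}(g)$ acts as a power of $H(v,\varepsilon^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:five}]
By Theorem \ref{th:BassMilnor} it suffices to prove the statement on $\BB(G)$. For a quotient $\ov G$ of $G$, the image of $\UU(\Z G)$ has finite index in $\UU(\Z\ov G)$. So by Lemma \ref{lem:basic} b) we may assume that $G$ is one of the groups \eqref{eq:five}.

The $\Q$-span of these matrices is a simple component of $\Q G$. It is a quaternion algebra over $\Q(i)$ or $\Q(\omega)$, or the algebra of $2\times2$ matrices over the rational Hamilton quaternions. By the theorem of Borel and Harish-Chandra \cite{BHC}, $\UU(\Z G)$ acts on hyperbolic $N$-space as a lattice. Let $\Omega$ be the group generated by the units in Lemma \ref{lem:action}. It is normalized by $G$, and all other Bass units lie in $G$ by Lemma \ref{lem:basic} b). So $\Omega$ has finite index in $\BB(G)$, and it is enough to show that $\Omega$ acts through a discrete group $W$ of infinite covolume.

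We let $W$ be generated by the reflections belonging to the vectors in the following table, where $i$ and $j$ range over $1,\dots,N$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l}
G&\text{vectors}&y\\ \hline
D_8\circ C_4,\ D_8\circ Q_8&(0;-u_i),\quad(2;2u_i+u_j)\ \text{ for } i\neq j&\frac1{\sqrt N}(1,\dots,1)\\ \hline
D_8\times C_3&(0;-u_i),\quad(1;u_1+u_2),\quad(\sqrt3;2u_3),&\frac19(4,4,7)\\
&(\sqrt3;\sqrt3u_1+u_3),\quad(\sqrt3;\sqrt3u_2+u_3)&\\ \hline
Q_8\times C_3&(0;-u_i),\quad(\sqrt3;2u_i)&\frac1{\sqrt3}(1,1,1)\\ \hline
M_{16}&(0;-u_1),\quad(0;-u_3),\quad(0;\frac1{\sqrt2}(u_3-u_2)),&\frac17(3,6,2)\\
&(2;2u_1+u_2),\quad(2\sqrt2;\frac3{\sqrt2}(u_2+u_3))&
\end{array}
\]
All these vectors have norm $1$. In the four cases the products of different vectors lie in
\[
\{0,-1,-2,-3,-4\},\quad\{0,-1,-\sqrt3,-2\},\quad\{0,-2,-3\},\quad
\{0,-\tfrac1{\sqrt2},-2,-\tfrac3{\sqrt2},-\tfrac5{\sqrt2}\},
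\]
respectively. The point $y$ lies on $S$ and satisfies the strict inequalities of Lemma \ref{lem:coxeter}. This is clear for the vectors with $c=0$, and for the others it says
\[
\tfrac3{\sqrt N}<2;\qquad \tfrac89<1,\ \ \tfrac{14}9<\sqrt3,\ \ \tfrac{4\sqrt3+7}9<\sqrt3;\qquad
\tfrac2{\sqrt3}<\sqrt3;\qquad\tfrac{12}7<2,\ \ \tfrac{24}{7\sqrt2}<2\sqrt2 .
\]
So $W$ is discrete of infinite covolume.

In each case $W$ contains all sign changes of the coordinates, and for $M_{16}$ it also contains the interchange of $u_2$ and $u_3$. By \eqref{eq:products} it then contains
\begin{itemize}
\item all $T(u_i,4u_j)$ in the first case,
\item $T(u_i,2u_j)$ and $T(u_i,2\sqrt3u_3)$ for $\{i,j\}=\{1,2\}$, and $H(u_3,(2+\sqrt3)^2)$, in the second,
\item all $H(u_i,(2+\sqrt3)^2)$ in the third,
\item $T(u_1,4u_2)$ and $H((u_2+u_3)/\sqrt2,(3+2\sqrt2)^2)$ in the fourth.
\end{itemize}
Note that $3+2\sqrt2=(1+\sqrt2)^2$. Conjugating by the orthogonal maps just mentioned, we see that $W$ contains all transformations listed in Lemma \ref{lem:action}.
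\end{proof}

\section{The classification}\label{sec:classification}

\subsection{Exceptional components of nilpotent groups}
Condition (D) passes to quotients, since an involution with non-trivial image in $D_8$ remains an involution in every intermediate quotient. It fails for the semidihedral group of order $16$ and for $Q_{2^n}$ with $n\geq4$. Indeed, in these groups an element $g$ of order $4$ outside the cyclic maximal subgroup maps to a non-central involution of $D_8$, while all elements of $gG^2$ have order $4$.

We now show that under (D) the five groups of Section \ref{sec:five} account for all remaining exceptional components of nilpotent groups. We use the following form of a theorem of Roquette.

\begin{theorem}[\cite{Roquette}, see {\cite[Chapter 9]{Bouc}}]\label{th:Roquette}
Let $P$ be a finite $2$-group and $V$ a simple $\Q P$-module. Then $V$ is induced from a simple module $W$ of a subgroup $H$ such that $V$ and $W$ have the same endomorphism algebra $D$, and such that the image $\mu$ of $H$ in $\GL(W)$ is cyclic, generalized quaternion, or dihedral or semidihedral of order at least $16$.
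\end{theorem}

For cyclic $\mu$ the algebra $D$ is the field of $|\mu|$-th roots of unity and $\dim_DW=1$. In the other cases let $\zeta$ be a root of unity of order $|\mu|/2$. For generalized quaternion $\mu$, $D$ is a quaternion algebra with center $\Q(\zeta+\zeta^{-1})$ and $\dim_DW=1$. For dihedral and semidihedral $\mu$ we have $D=\Q(\zeta+\zeta^{-1})$ and $D=\Q(\zeta-\zeta^{-1})$, respectively, and $\dim_DW=2$.

\begin{proposition}\label{prop:five}
Let $G$ be a nilpotent group satisfying {\rm(D)} which acts faithfully on an exceptional component $\Ma_2(D)$ of $\Q G$ with $D\neq\Q$. Then $G$ is one of the five groups \eqref{eq:five}.
\end{proposition}
\begin{proof}
Write $G=P\times O$ with $P$ a $2$-group and $O$ of odd order. Assume first $O\neq1$. An irreducible complex character $\chi=\chi_P\chi_O$ belonging to the component has degree $2$ or $4$, so $\chi_O$ is linear. It is faithful, so $O$ is cyclic and the center of $D$ contains a root of unity of order $|O|$. This forces $O\cong C_3$, $D=\Q(\omega)$ and $\chi(1)=2$. The values of $\chi_P$ lie in $\Q(\omega)$ and in a field generated by roots of unity of $2$-power order, so they are rational. Thus $P$ has a faithful component of dimension $4$ with center $\Q$. By Theorem \ref{th:Roquette}, $P$ is $D_8$ or $Q_8$.

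Now let $G$ be a $2$-group. By Theorem \ref{th:Roquette} either $G$ is semidihedral of order $16$, which violates (D), or $[G:H]=2$ and $\mu\in\{C_4,Q_8\}$. Then $G$ is a group of monomial $2\times2$ matrices with non-zero entries in $\mu\leq D^\times$, and $H$ is its subgroup of diagonal matrices. We can choose the basis so that $G$ contains $t=\sm0c10$ for some $c\in\mu$. Note that $G^2\leq H$.

Suppose that $H$ contains $g=\diag(x,y)$ with $y\neq\pm x$. Choose $\nu\in\Hom(\mu,\{\pm1\})$ with $\nu(x)\neq\nu(y)$. Applying $\nu$ to the non-zero entries gives an epimorphism $G\to\langle\sigma,\tau\rangle=D_8$ which maps $gG^2$ into $\{\pm\sigma\}$. An involution in $H$ has diagonal entries $\pm1$ and so maps to $1$. Hence $gG^2$ contains no involution, contradicting (D).

Thus $H\subseteq\{\diag(x,\pm x)\mid x\in\mu\}$. The group $G$ contains $-1$ and spans a rational vector space of dimension $4\dim_\Q D=2|\mu|$. So $|G|\geq4|\mu|$, the inclusion is an equality, and $G=\langle\mu,\sigma,t\rangle$ with $\mu$ embedded as scalar matrices. If $c=\pm1$, then $G=D_8\circ\mu$. If $\mu=C_4$ and $c=\pm i$, then $G=M_{16}$.

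There remains the case that $\mu=Q_8$ and $c$ has order $4$. Choose $d\in\mu$ with $cd=-dc$. The scalar matrix $t^2=c$ generates a normal subgroup of index $8$, and $tdt^{-1}=-\sigma d$. So the images of $t$ and $d$ in $G/\langle c\rangle$ are non-commuting involutions, and this quotient is $D_8$. But the square of an element $t\diag(x,\pm x)$ of $G\setminus H$ has upper left entry $\pm c$. So $tG^2$ contains no involution, again contradicting (D).
\end{proof}

\begin{lemma}\label{lem:reformulation}
A finite $2$-group $G$ satisfies (i) or (ii) of Theorem \ref{th:pgroups} if and only if it satisfies {\rm(D)} and maps onto none of $M_{16}$, $D_8\circ C_4$ and $D_8\circ Q_8$.
\end{lemma}
\begin{proof}
Assume the second condition. If $G$ does not map onto $D_8$, then (i) holds. Otherwise (ii) holds, with $M$ the preimage of the cyclic subgroup of order $4$ of $D_8$. Conversely, it is clear that (i) implies the second condition.

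So assume (ii), and let $Y$ be the complement of the hyperplane $M/G^2$ in $G/G^2$. Let $\ov G\neq1$ be a quotient of $G$. The image $\ov Y$ of $Y$ in $\ov G/\ov G^2$ is the whole space or the complement of a hyperplane, and each non-trivial coset in $\ov Y$ contains an involution. So at least half of the cosets of $\ov G^2$ are non-trivial and contain an involution. By \eqref{eq:involutions} this proportion is $1/4$ for $M_{16}$, $3/8$ for $D_8\circ C_4$ and $5/16$ for $D_8\circ Q_8$. Hence these groups are not quotients of $G$. If $\ov G=D_8$, then $\ov Y$ must consist of the two cosets of non-central involutions. Its preimage in $G/G^2$ contains $Y$ and has the same size as $Y$, so it equals $Y$. This proves (D).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{th:general}]
Assume that $\Bic(G)$ has finite index in $\SL_1(\Z G)$. Then (F) holds by Lemma \ref{lem:basic} c), and $\BB(G)$ has finite index in $\UU(\Z G)$ by Theorem \ref{th:BassMilnor}. Whenever $\BB(G)$ has finite index, (D) and (S) hold by Proposition \ref{prop:necessary}, and the four quotients are excluded by Theorem \ref{th:five}.

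It remains to show that the listed conditions imply that $\Bic(G)$ has finite index. For an odd prime $p$ the faithful component of $Q_8\times C_p$ is fixed point free, non-commutative, and has a non-real center. So (F) excludes these groups as quotients. By Proposition \ref{prop:five}, applied to the groups $Ge$, every exceptional component of $\Q G$ is therefore isomorphic to $\Ma_2(\Q)$. For $e\notin\EE$ the group $\Bic(G)\cap\Gamma_e$ has finite index in $\Gamma_e$: if $e$ is fixed point free, then $\Gamma_e$ is finite by (F), and otherwise Lemma \ref{lem:nonexceptional} applies. So $\Bic(G)$ meets the kernel of the projection $\prod_e\Gamma_e\to\prod_{e\in\EE}\Gamma_e$ in a subgroup of finite index. Its image under this projection has finite index by Proposition \ref{prop:sufficient}, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:pgroups} and \ref{th:nilpotent}]
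Let $G$ be nilpotent. Then (S) is vacuous, and (D) holds for $G$ if and only if it holds for its Sylow $2$-subgroup.

We claim that under (D), condition (F) is equivalent to $G$ having no quotient $Q_8\times C_p$ with $p$ an odd prime. One direction was noted in the previous proof. For the other, let $e$ be fixed point free. Then $Ge$ has no non-cyclic abelian subgroup, so $Ge$ is cyclic or isomorphic to $Q_{2^n}\times C_r$ with $r$ odd \cite[III, Satz 8.2]{Huppert}. In the second case (D) gives $n=3$, and the absence of the quotients $Q_8\times C_p$ gives $r=1$. So $\Q Ge$ is a field or the algebra of rational Hamilton quaternions, as claimed.

Now Theorem \ref{th:general} and Lemma \ref{lem:reformulation} show that (1) and (3) of Theorem \ref{th:nilpotent} are equivalent. Clearly (2) implies (1). For nilpotent $G$, Lemma \ref{lem:nonexceptional} and Proposition \ref{prop:sufficient} also apply to $\Bic_1(G)$, so the proof of Theorem \ref{th:general} shows that (3) implies (2).

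By Theorem \ref{th:BassMilnor} these conditions imply that $\BB(G)$ has finite index. Conversely, if $\BB(G)$ has finite index, then $G$ satisfies (D) by Proposition \ref{prop:necessary} and maps onto none of the five groups of Theorem \ref{th:five}. If in addition $G$ has no quotient $Q_8\times C_p$ with $p\geq5$, then (3) follows from Lemma \ref{lem:reformulation}. This proves Theorem \ref{th:nilpotent}, and Theorem \ref{th:pgroups} is the special case of a $p$-group.
\end{proof}

\begin{example}
\begin{enumerate}
\item Let $G=A\rtimes C_2$, where $A$ is any finite abelian group and $C_2$ acts by inversion. The non-commutative components of $\Q G$ are $2\times2$ matrix rings over totally real fields, and all elements outside $A$ are involutions. An epimorphism onto $D_8$ or $S_3$ maps $A$ onto the rotation subgroup, so (D) and (S) hold. So does (F), since $G$ is generated by involutions and these act as $\pm1$ on a fixed point free component. Hence $\BB(G)$ has finite index in $\UU(\Z G)$. This includes the groups $D_8\times C_2^n$ and $S_3\times C_2^n$, which have $2^n$ exceptional components.
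\item The group $D_8\times D_8$ violates (D), as one sees from an element whose coordinates are a non-central involution and an element of order $4$. So the class of groups for which $\BB(G)$ has finite index is not closed under direct products.
\item It is not even closed under direct products with $C_2$. The non-abelian group $C_3\rtimes C_4$ satisfies the conditions of Theorem \ref{th:general}, while $(C_3\rtimes C_4)\times C_2$ violates (S).
\end{enumerate}
\end{example}

\subsection{Concluding remarks}\label{sec:remarks}
By \cite{EKVG} there are $55$ finite groups with a faithful exceptional component. Theorem \ref{th:general} answers the second part of Question \ref{q:main} for every finite group, except those mapping onto a non-nilpotent member of this list other than $S_3$ and $D_{12}$. For these groups our proof shows that the conditions of Theorem \ref{th:general} are still necessary, but we make no claim about sufficiency.

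For nilpotent groups, the first part of Question \ref{q:main} is left open only for groups mapping onto $Q_8\times C_p$ with $p\geq5$. The group ring of $Q_8\times C_p$ has no non-trivial bicyclic units. The norm one group of its faithful component is a lattice of higher rank, so the method of Section \ref{sec:five} does not apply. A positive answer to the following question would remove the restriction in the last sentence of Theorem \ref{th:nilpotent}.

\begin{question}
Let $p\geq5$ be a prime. Do the Bass units generate a subgroup of infinite index in $\UU(\Z[Q_8\times C_p])$?
\end{question}

\end{document}
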